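# A short computer-free bound for every coefficient in Krzyż's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie proved with computer assistance that a zero-free holomorphic self-map of the unit disk satisfies $|a_7|\le 2/e=0.7357\ldots$. I set out to find a simpler proof of that theorem and **did not obtain one at full strength**. This paper gives a short, self-contained proof of $|a_n|\le 2\sqrt2-2=0.8284\ldots$ for every $n$. The best accepted bound for general $n$ that I know of is $0.9991\ldots$. The paper also strengthens the total-mass estimate used in Xie's proof and settles part of the case $n=7$ by hand.

## 1. Known results and what is new

Let $\mathcal B_*$ be the class of holomorphic functions $f=\sum a_kz^k$ on the unit disk $\mathbb D$ with $0<|f|\le1$. Put $M_n=\sup_{\mathcal B_*}|a_n|$ for $n\ge1$. The function
$$F_n(z)=\exp\Big(-\frac{1-z^n}{1+z^n}\Big)$$
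shows that $M_n\ge 2/e$. Krzyż [K] conjectured that $M_n=2/e$, with the rotations of $F_n$ as the only extremal functions.

**Small $n$.** The cases $n\le2$ are classical. The case $n=3$ is due to Hummel, Scheinberg and Zalcman [HSZ], $n=4$ to Tan and Brown, and $n=5$ to Samaris; see the survey [MSUV]. Wikström [W] proved $n=6$. Xie [X] proved $n=7$, and [W] contains an independent proof. The proofs for $n=6,7$ rest on large computations.

**General $n$.** Horowitz [H] proved $M_n\le0.99987\ldots$, and Ermers [E] improved this to $0.9991\ldots$. Krushkal has claimed proofs of the full conjecture, but these have not been generally accepted (see [MSUV, W]).

**Structure of extremals.** An extremal function is a singular inner function with $N\le n$ atoms [HSZ]. Write $\lambda_1,\dots,\lambda_N$ for their masses and $t=\sum\lambda_j=-\log|f(0)|$. Xie [X] and MacDonald ([M2], as reported in [W]) proved $\lambda_j\ge1/n$ and $t\ge n/N$. By Agler and McCarthy [AM] together with Lei and Zhang [LZ], an extremal function with $N=n$ is a rotation of $F_n$.

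The following two theorems are, to my knowledge, new.

**Theorem A.** *For every $n\ge1$, $M_n\le2\sqrt2-2$.*

**Theorem B.** *An extremal function for $M_n$ with $N$ atoms satisfies*
$$Nt\ \ge\ \Big(\sum_{j=1}^N\sqrt{\lambda_j}\Big)^2\ \ge\ \max\Big\{\frac{3n-N}{2},\ \frac{7n}{4}-\frac{9N}{10}\Big\}.$$

Theorem B strictly improves $t\ge n/N$ whenever $N<n$. It also gives a hand proof of the following part of the case $n=7$.

**Corollary C.** *An extremal function for $M_7$ has $t<5$ and at least three atoms.*

**What is not proved.** I do not exclude extremal functions for $M_7$ with three to six atoms. For that step, the computations of [X] and [W] remain the only proofs I know. The proofs below use neither those computations nor the results of [AM, LZ].

The main new ingredient is the cubic inequality of Lemma 2. Theorem A follows by rewriting it as a trace inequality and applying a matrix form of the Schwarz–Pick lemma.

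## 2. Extremal functions

Integrals with no measure indicated are over the unit circle $\mathbb T$, with respect to normalized arc length. Let $\Lambda$ be the Fourier multiplier $\Lambda z^k=|k|z^k$. Thus $\Lambda w$ is the outward normal derivative of the Poisson extension of $w$. If $Q$ is holomorphic near $\overline{\mathbb D}$, then at $z=e^{i\theta}$
$$\Lambda(\operatorname{Re}Q)=\operatorname{Re}(zQ')=\frac{d}{d\theta}\operatorname{Im}Q. \tag{1}$$

If a smooth function $w$ on $\mathbb T$ vanishes to order at least two at $\zeta$, then
$$\int\frac{2w(z)}{|z-\zeta|^2}=-\Lambda w(\zeta). \tag{2}$$
To see this, divide the Poisson integral of $w$ at $r\zeta$ by $1-r$ and let $r\to1$. Dominated convergence applies because $|z-r\zeta|^2\ge r|z-\zeta|^2$.

By the theorems of Montel and Hurwitz, an extremal function $f$ exists. Multiply it by a unimodular constant so that
$$a:=a_n=M_n>0.$$
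By the Herglotz representation,
$$f(z)=\eta\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Big),$$
where $|\eta|=1$ and $\mu$ is a nonzero positive measure. Define
$$P(z)=a+2\sum_{k=1}^n\overline{a_{n-k}}\,z^k,\qquad h=\operatorname{Re}P\ \text{ on }\mathbb T.$$
Then $h$ is a real trigonometric polynomial of degree $n$. With the convention $a_k=0$ for $k<0$,
$$\hat h(-k)=a_{n-k}\qquad(k\ge0). \tag{3}$$

The next lemma is known. Part (i) is from [HSZ]. Part (ii) is the phase identity of MacDonald [M1] and Stupin (see [X, §2]). I include the short proof.

**Lemma 1.**

(i) *We have $h\ge0$ and $\mu=\sum_{j=1}^N\lambda_j\delta_{\zeta_j}$, where $N\le n$, $\lambda_j>0$ and $h(\zeta_j)=0$.*

(ii) *Put $\Phi(z)=\sum_j2\lambda_j/|z-\zeta_j|^2$ on $\mathbb T$. Then*
$$\Phi h=nh-\Lambda h. \tag{4}$$

(iii) *The zeros of $h$ on $\mathbb T$ are exactly the $\zeta_j$, and each has order two.*

*Proof.* (i) For a finite positive measure $\nu$, put
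$$f_\varepsilon=f\exp\Big(-\varepsilon\int\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big).$$
The $n$th coefficient of $f(z)\frac{\zeta+z}{\zeta-z}$ is $\overline{P(\zeta)}$. Hence the derivative of $\operatorname{Re}a_n(f_\varepsilon)$ at $\varepsilon=0$ is $-\int h\,d\nu$.

If $\nu$ is a point mass, then $f_\varepsilon\in\mathcal B_*$ for $\varepsilon\ge0$, so $h\ge0$. If $\nu=\mu$, small $\varepsilon$ of both signs is allowed, so $\int h\,d\mu=0$. Thus $\mu$ is carried by the zeros of $h$. These have even order, so there are at most $n$ of them.

(ii) The rational function
$$\frac{zf'}{f}=-\sum_j\frac{2\lambda_j\zeta_jz}{(z-\zeta_j)^2}$$
equals $\Phi$ on $\mathbb T$. Regard $h$ as a Laurent polynomial. Its zeros cancel the poles of $\Phi$, so $\Phi h$ is a Laurent polynomial that is real on $\mathbb T$.

Near $0$, (3) says that $h=z^{-n}f+O(z)$. Therefore $\Phi h=z^{-n}\cdot zf'+O(z)$. For $k\ge0$, the coefficient of $z^{-k}$ in $\Phi h$ is thus $(n-k)\hat h(-k)$. Both sides of (4) are real on $\mathbb T$, so the remaining coefficients agree as well.

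(iii) At a zero $\zeta$ of $h$, formula (2) gives $-\Lambda h(\zeta)>0$. By (4), $\Phi h$ has a positive limit at $\zeta$. So $\zeta$ is one of the double poles of $\Phi$, and the zero has order exactly two. ∎

By (2), every smooth $w$ vanishing to order at least two at all the $\zeta_j$ satisfies
$$\int\Phi w=-\sum_j\lambda_j\,\Lambda w(\zeta_j). \tag{5}$$

## 3. A cubic inequality

**Lemma 2.** $\displaystyle\int h^2\,\Lambda h\ \ge\ na^3.$

*Proof.* Write $P=h+i\kappa$ on $\mathbb T$, and put
$$w=\operatorname{Re}P^3=h\,(h^2-3\kappa^2).$$
This function vanishes to order at least two at each $\zeta_j$. We compute $\int\Phi w$ in two ways.

First, $P(\zeta_j)^2=-\kappa(\zeta_j)^2$, and $\Lambda h(\zeta_j)<0$ by (2). So (1) gives
$$\Lambda w(\zeta_j)=\operatorname{Re}\big(3P(\zeta_j)^2\,\zeta_jP'(\zeta_j)\big)=-3\kappa(\zeta_j)^2\,\Lambda h(\zeta_j)\ge0.$$
By (5), $\int\Phi w\le0$.

Second, (4) gives
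$$\int\Phi w=\int(nh-\Lambda h)(h^2-3\kappa^2)=n\int w-\int h^2\Lambda h+3\int\kappa^2\Lambda h.$$
Here $\int w=P(0)^3=a^3$. The last integral vanishes because $\Lambda h=d\kappa/d\theta$. Hence $na^3-\int h^2\Lambda h\le0$. ∎

## 4. Proof of Theorem A

For a function $g$ on $\mathbb T$ and $\ell\in\mathbb Z$, define the $n\times n$ matrix
$$g_{[\ell]}=\big(\hat g(\ell n+i-j)\big)_{0\le i,j<n}.$$
These are the blocks of the matrix of multiplication by $g$ in the basis $(z^k)_{k\in\mathbb Z}$. So for trigonometric polynomials $g_1,g_2$,
$$(g_1g_2)_{[1]}=\sum_\ell (g_1)_{[1-\ell]}(g_2)_{[\ell]}.$$
Put
$$A=(a_{i-j}),\qquad B=(a_{n+i-j}),\qquad T=h_{[0]},\qquad S=\tfrac12(A^*A+AA^*).$$
The matrix $T$ is Hermitian and $S\ge0$. Let $\tau=\frac1n\operatorname{tr}$ be the normalized trace.

**Lemma 3.** $a^3\le4\,\tau(TS)$.

*Proof.* By (3), $h_{[-1]}=A$, $h_{[1]}=A^*$, and $h_{[\ell]}=0$ for $|\ell|\ge2$. For $1\le k\le n$, the diagonal $i-j=n-k$ of $A$ has $k$ entries, each equal to $\hat h(-k)$. So for a real trigonometric polynomial $g$,
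$$2\operatorname{Re}\operatorname{tr}(g_{[1]}A)=2\operatorname{Re}\sum_{k=1}^nk\,\hat g(k)\hat h(-k)=\int g\,\Lambda h.$$
Take $g=h^2$, for which $g_{[1]}=TA^*+A^*T$. This gives $\int h^2\Lambda h=4\operatorname{tr}(TS)$. Now apply Lemma 2. ∎

The next lemma is a standard matrix form of the Schwarz–Pick inequality $|a_1|\le1-|a_0|^2$.

**Lemma 4.** *For every unit vector $x\in\mathbb C^n$, $\ |\langle Bx,x\rangle|\le1-\langle Sx,x\rangle$.*

*Proof.* The matrix
$$C=\begin{pmatrix}A&0\\B&A\end{pmatrix}$$
is the compression of multiplication by $f$ to the polynomials of degree less than $2n$ in $H^2$. Hence $\|C\|\le1$.

For $|\omega|=1$, put $p=(x,\omega A^*x)$ and $q=(Ax,\omega x)$. Then
$$\langle Cp,q\rangle=2\langle Sx,x\rangle+\bar\omega\langle Bx,x\rangle,\qquad
\tfrac12\big(\|p\|^2+\|q\|^2\big)=1+\langle Sx,x\rangle.$$
The real part of the first quantity is at most the second. Choose $\omega$ so that $\bar\omega\langle Bx,x\rangle\ge0$. ∎

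*Proof of Theorem A.* Since $3/4<2\sqrt2-2$, we may assume $a\ge3/4$. Write $B=X+iY$ with $X,Y$ Hermitian, and put
$$R=I-S-X,\qquad E=T-X,\qquad r=\tau(R),\qquad s=\tau(S).$$
Lemma 4 gives $R\ge0$. Every diagonal entry of $B$ equals $a$, so
$$a+r+s=1. \tag{6}$$

*Step 1: $\tau(E)=0$ and $\tau(E^2)\le2r$.* By (3), the matrix $B-T=-E+iY$ is strictly lower triangular. So it and its square have trace zero. Taking real parts gives $\tau(E)=0$ and $\tau(E^2)=\tau(Y^2)$.

Let $x$ be a unit eigenvector of $Y$ with eigenvalue $y$. Put $\xi=\langle Xx,x\rangle$ and $\sigma=1-\langle Sx,x\rangle$. Lemma 4 gives $\sqrt{\xi^2+y^2}\le\sigma\le1$. Therefore
$$y^2\le(\sigma+\xi)(\sigma-\xi)\le2\langle Rx,x\rangle.$$
Summing over an orthonormal eigenbasis of $Y$ gives $\tau(Y^2)\le2r$.

*Step 2: an upper bound for $\tau(TS)$.* Let $v=\tau\big((S-sI)^2\big)=\tau(S^2)-s^2$. Since $R,S\ge0$, we have $\tau(RS)\ge0$. Hence
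$$\tau(XS)=\tau(S)-\tau(S^2)-\tau(RS)\le s(1-s)-v.$$
By Step 1 and the Cauchy–Schwarz inequality,
$$\tau(ES)=\tau\big(E(S-sI)\big)\le\sqrt{2rv}\le v+\frac r2.$$
Adding these gives $\tau(TS)\le s(1-s)+r/2$.

*Step 3.* By Lemma 3 and (6),
$$\frac{a^3}{4}\le(1-a-r)(a+r)+\frac r2=a(1-a)-\Big(2a-\frac32\Big)r-r^2\le a(1-a).$$
Thus $a^2+4a-4\le0$, which gives $a\le2\sqrt2-2$. ∎

**Remark.** For $f=F_n$ one has $h=\frac2e(1+\cos n\theta)$, and the inequalities of Lemmas 2 and 3 are equalities. The gap between $2\sqrt2-2$ and $2/e$ enters with Lemma 4, which uses $|f|\le1$ but not the absence of zeros.

## 5. Proof of Theorem B

Identity (4) says that $h$ is a nonnegative eigenfunction of $\Lambda+\Phi$ with eigenvalue $n$. The standard ground-state argument (see [FS]) turns this into an inequality.

**Lemma 5.** *If $g$ is smooth and real on $\mathbb T$ and vanishes at every $\zeta_j$, then*
$$\int g\,\Lambda g+\int\Phi g^2\ge n\int g^2.$$

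*Proof.* By Lemma 1(iii), $g^2/h$ is smooth. For smooth real $w_1,w_2$, Douglas's formula states that
$$\int w_1\Lambda w_2=\iint\frac{(w_1(z)-w_1(\zeta))(w_2(z)-w_2(\zeta))}{|z-\zeta|^2}.$$
Where $h(z)h(\zeta)>0$, the inequality of arithmetic and geometric means gives
$$\Big(\frac{g(z)^2}{h(z)}-\frac{g(\zeta)^2}{h(\zeta)}\Big)\big(h(z)-h(\zeta)\big)\le\big(g(z)-g(\zeta)\big)^2.$$
Together with (4), this yields
$$\int(n-\Phi)g^2=\int\frac{g^2}{h}\,\Lambda h\le\int g\,\Lambda g.\qquad∎$$

*Proof of Theorem B.* Put $L=\sum_j\sqrt{\lambda_j}$. The inequality $Nt\ge L^2$ is Cauchy–Schwarz. Define
$$\rho_j=\frac{\sqrt{\lambda_j}}{L},\qquad W(z)=\sum_j\rho_j\frac{\zeta_j+z}{\zeta_j-z},\qquad b=\frac{1-W}{1+W}.$$
The function $W$ is rational of degree $N$, has positive real part in $\mathbb D$, and is imaginary on $\mathbb T$ away from its poles. So $b$ is a Blaschke product of degree $N$, with
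$$b(0)=0,\qquad b(\zeta_j)=-1,\qquad |b'(\zeta_j)|=1/\rho_j.$$
On $\mathbb T$ we have $zb'/b=|b'|$. Checking on monomials shows that every trigonometric polynomial $G$ satisfies
$$\int G\circ b=\int G,\qquad\int(G\circ b)\,|b'|=N\int G,\qquad\Lambda(G\circ b)=|b'|\,(\Lambda G)\circ b.$$

Let $G$ be real with $G(-1)=0$, and put $g=G\circ b$. By (5) and (2),
$$\int\Phi g^2=-\sum_j\frac{\lambda_j}{\rho_j}\,\Lambda(G^2)(-1)=L^2\int\frac{G^2}{1+\cos\theta}.$$
Lemma 5 therefore becomes
$$N\int G\,\Lambda G+L^2\int\frac{G^2}{1+\cos\theta}\ \ge\ n\int G^2.$$
The choices $G=1+\cos\theta$ and $G=(1+\cos\theta)^2$ give, respectively,
$$\tfrac12N+L^2\ge\tfrac32n,\qquad\tfrac94N+\tfrac52L^2\ge\tfrac{35}{8}n.$$
These are the two stated bounds. ∎

## 6. The seventh coefficient

*Proof of Corollary C.* For a holomorphic function $g$, let $[g]$ denote the Euclidean norm of its Taylor coefficients of orders $0,\dots,7$. Multiplication by a holomorphic function bounded by $1$ does not increase $[g]$. Neither does composition with a self-map of $\mathbb D$ fixing $0$ (Rogosinski [R]). Indeed, both operations are contractions of $H^2$ that preserve $z^8H^2$.

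Write $f=\eta e^{-tV}$, where $V=(1-\varphi)/(1+\varphi)$ and $\varphi$ is a self-map of $\mathbb D$ fixing $0$. Suppose $t\ge5$. Applying Cauchy–Schwarz to the seventh coefficient of $(e^{-tV/2})^2$ gives
$$|a_7|\le[e^{-tV/2}]^2\le[e^{-5V/2}]^2\le e^{-5}\sum_{k=0}^7p_k^2,\qquad\text{where }\ \sum_{k\ge0}p_kw^k=\exp\frac{5w}{1+w}.$$
The recurrence $(k+1)p_{k+1}=(5-2k)p_k-(k-1)p_{k-1}$ gives
$$(p_0,\dots,p_7)=\Big(1,\ 5,\ \tfrac{15}2,\ \tfrac56,\ -\tfrac{95}{24},\ \tfrac{15}8,\ \tfrac{155}{144},\ -\tfrac{2435}{1008}\Big).$$
Hence
$$\sum_{k=0}^7p_k^2<1+25+56.25+0.70+15.67+3.52+1.16+5.84=109.14<2e^4.$$
So $|a_7|<2/e$, and $f$ is not extremal. This proves $t<5$.

If $N\le2$, Theorem B gives $t\ge\frac{49}{8}-\frac9{10}>5$, a contradiction. ∎

**What remains.** Given the result of [AM, LZ] for $N=7$, a computer-free proof of Xie's theorem would still have to exclude extremal functions with $t<5$ in these four cases:

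| $N$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| lower bound for $t$ used in [X] | $7/3$ | $7/4$ | $7/5$ | $7/6$ |
| lower bound for $t$ from Theorem B | $191/60$ | $173/80$ | $8/5$ | $5/4$ |

I have not found a way to do this.

## References

[AM] J. Agler and J. E. McCarthy, *The Krzyż conjecture and an entropy conjecture*, J. Anal. Math. 144 (2021), 207–226.

[E] R. Ermers, *Coefficient estimates for bounded nonvanishing functions*, PhD thesis, Nijmegen, 1990.

[FS] R. L. Frank and R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008).

[H] C. Horowitz, *Coefficients of nonvanishing functions in $H^\infty$*, Israel J. Math. 30 (1978).

[HSZ] J. A. Hummel, S. Scheinberg and L. Zalcman, *A coefficient problem for bounded nonvanishing functions*, J. Anal. Math. 31 (1977), 169–190.

[K] J. Krzyż, *Coefficient problem for bounded nonvanishing functions*, Ann. Polon. Math. 20 (1968).

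[LZ] J. Lei and T. Zhang, *Proof of the Agler–McCarthy entropy conjecture*, arXiv:2605.03949.

[M1] S. F. MacDonald, *Structural aspects of extremal functions in the Krzyż conjecture*, arXiv:2605.08411.

[M2] S. F. MacDonald, *A convolution inequality and the Krzyż conjecture*, arXiv:2611.05363.

[MSUV] M. J. Martín, E. T. Sawyer, I. Uriarte-Tuero and D. Vukotić, *The Krzyż conjecture revisited*, Adv. Math. 273 (2015).

[R] W. Rogosinski, *On the coefficients of subordinate functions*, Proc. London Math. Soc. (2) 48 (1943).

[W] F. Wikström, *A computer-assisted proof of Krzyż's conjecture for the sixth coefficient*, arXiv:2610.15206.

[X] X. Xie, *Krzyż's conjecture for the seventh coefficient*, arXiv:2611.00397.
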